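\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\title[The Varieties of Superintegrable Systems]
	{An Elementary Route to the Varieties of Second-Order Superintegrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist[enumerate,1]{label=(\roman*)}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
	Kress, Schöbel and Vollmer showed that irreducible non-degenerate
	second-order superintegrable systems are classified by a quasi-projective
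	variety, and that in constant curvature the abundant ones are classified
	by cubic forms subject to one quadratic tensor equation.  We give short
	proofs of both theorems, valid in every dimension $n\geq3$ and free of
	computer algebra.  The first reduces to the semicontinuity of the rank of
	a matrix.  For the second, we obtain the quadratic equation from the
	Jacobi equation along geodesics, and we construct the system belonging to
	any solution in closed form, as an Ermakov invariant over a commutative
	algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The isotropic oscillator stays superintegrable when inverse square barriers
are erected along the coordinate hyperplanes.  Behind this lies a conservation
law which goes back to Ermakov and takes two lines to verify.  We shall see
that the same two lines produce every abundant superintegrable system on a
space of constant curvature.  This is one step in an elementary derivation of
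the algebraic varieties that classify superintegrable systems.

\subsection{What is being classified?}

A Hamiltonian $H=|p|^2+V$ on an $n$-dimensional Riemannian manifold $M$ is
\emph{second-order superintegrable} if it is one of $2n-1$ functionally
independent constants of motion that are quadratic in the momenta.  Their
leading terms span a subspace $U$ of the space $\mathcal K(M)$ of Killing
tensors.  The system is \emph{irreducible} if these tensors share no proper
invariant subspace at a generic point, and \emph{non-degenerate} if they admit
an $(n+2)$-dimensional space of potentials.  It is \emph{abundant} if these
potentials in turn admit a space $W$ of Killing tensors of dimension
$N=n(n+1)/2$.  The subspaces $U$ and $W$ that occur form two subsets of
Grassmannians, the \emph{classification spaces}.

\subsection{State-of-the-art}

Varieties of superintegrable systems were first found in low dimensions
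\cite{KKM07,CK14,KS19}.  The results for arbitrary dimension are due to Kress,
Schöbel and Vollmer \cite{KSV}.  They define a structure tensor by a
Moore-Penrose inverse and work out the integrability conditions of three
prolonged systems: for the potential, for the Killing tensors and, in the
abundant case, for the structure tensor itself.  The last of these is
non-linear.  Their analysis uses Young projectors, two auxiliary Codazzi
tensors and an ideal membership test, with the support of computer algebra.

Abundant systems have since been interpreted through Hessian structures
\cite{AV24}, affine hypersurfaces \cite{CV25} and Frobenius structures
\cite{Vol24,Vol25,Vol26}.  The last three papers are the closest to ours.
They contain the structure equations in the compact form
\eqref{eq:structure} below, and \cite{Vol25} checks their integrability
directly.  In \cite{Vol26} a cone construction reduces the curved case to an
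associative algebra, from which the structure tensor is recovered by a Neumann
series.  For the equivalence of these equations with abundance, however, all
three rely on \cite{KSV}.  \emph{Here we prove both main theorems of
\cite{KSV} from the definitions, without using a result of any of these
papers.}

\subsection{First result: A variety cut out by minors}

The classification space for irreducible non-degenerate systems is
quasi-projective for every analytic metric \cite[Section~6]{KSV}.  This is
Theorem~\ref{thm:variety} below.  Our proof rests on one observation.
Irreducibility bounds the number of potentials by $n+2$, so non-degeneracy
only asks that certain kernels have dimension \emph{at least} $n+2$, and this
is a closed condition.  The counting of jets that we use is standard for
equations of finite type \cite{Spe69}.  \emph{No integrability condition has
to be computed.}

\subsection{Second result: The equation for abundant systems}

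In constant curvature $\kappa$, the classification space for abundant systems
is isomorphic to the variety of cubic forms $\Psi$ on $\R^n$ with
\begin{equation}
	\label{eq:master}
	\Psi^a{}_{ij}\Psi_{akl}-\Psi^a{}_{ik}\Psi_{ajl}
	=-\kappa\,(g_{ij}g_{kl}-g_{ik}g_{jl}),
\end{equation}
see \cite[Section~7.4]{KSV}.  This is Theorem~\ref{thm:abundant} below.  The
isomorphism evaluates the structure tensor at a base point, so it refers to
the systems that are regular there.  This convention is tacit in \cite{KSV}.
We state it explicitly and show in Section~\ref{sec:sphere} that it is needed.

Two classical facts replace the long computations.  The first is that a
Killing tensor, applied to the velocity of a geodesic, gives a Jacobi field
\cite{CZS82}.  It leads to the necessity of \eqref{eq:master}.  The second is
the Ermakov invariant \cite{Erm80,Lew67,RR79}, which gives sufficiency.
Equation~\eqref{eq:master} is the associativity law of a commutative algebra
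$\R\oplus\R^n$, in the spirit of the cone construction in \cite{Vol26}.  The
space form is a quadric in this algebra, and at a point $y$ of the quadric the
Killing tensors of the system are
\[
	K_S(v,v)=S(yv,yv)-S(y^2,v^2),
\]
where $S$ runs through the symmetric bilinear forms on $\R^n$.  \emph{No
differential equation has to be integrated to construct the system.}

\subsection*{Structure of the paper.}

Section~\ref{sec:preliminaries} fixes the definitions.
Section~\ref{sec:potentials} turns non-degeneracy into a rank condition, from
which the first theorem follows in Section~\ref{sec:variety}.  The structure
tensor is introduced in Section~\ref{sec:structure} and the second theorem is
proved in Section~\ref{sec:constant}.  The two examples in
Section~\ref{sec:examples} explain the roles of functional independence and of
the base point.

\section{Preliminaries}
\label{sec:preliminaries}

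\subsection{Notation}

Throughout, $M$ is a connected manifold of dimension $n\geq3$ with an analytic
Riemannian metric $g=\ip{\cdot}{\cdot}$, and $N=n(n+1)/2$.  We identify
vectors with covectors, bilinear forms with endomorphisms, and scalars with
multiples of the identity.  We write
\begin{gather*}
	(X\otimes Y)Z=\ip YZX,\\
	X\wedge Y=X\otimes Y-Y\otimes X,\qquad
	X\odot Y=X\otimes Y+Y\otimes X.
\end{gather*}
The curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, so constant
curvature $\kappa$ means $R(X,Y)=\kappa\,X\wedge Y$.  Varieties are real.  A
subset of a Grassmannian is \emph{quasi-projective} if it is the intersection
of a Zariski closed set and a Zariski open set.

A cubic form, that is a totally symmetric $3$-tensor $\Psi$, defines symmetric
endomorphisms $\Psi_X$ by $\ip{\Psi_XY}Z=\Psi(X,Y,Z)$.  Equation
\eqref{eq:master} then reads
\[
	[\Psi_X,\Psi_Y]=-\kappa\,X\wedge Y.
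\]
Since $\Psi_XY=\Psi_YX$ for linearly independent $X$ and $Y$,
\begin{equation}
	\label{eq:scalar}
	\text{if $\Psi_X$ is a scalar for every $X$, then $\Psi=0$.}
\end{equation}

\subsection{Bertrand-Darboux condition}

A \emph{Killing tensor} is a symmetric tensor field $K$ with
$(\nabla_XK)(X,X)=0$ for all $X$.  Killing tensors correspond to the parallel
sections of a linear connection constructed from the metric \cite{Wol98,GL19}.
Hence they are analytic and form a finite dimensional space $\mathcal K(M)$.

A function $F=K(p,p)+V_K$ is a constant of motion for $H=|p|^2+V$ exactly if
$K$ is a Killing tensor and $dV_K=KdV$.  Locally such a $V_K$ exists exactly
if $d(KdV)=0$.  In terms of the gradient $\xi$ and the Hessian $\nabla\xi$ of
$V$, this is the \emph{Bertrand-Darboux condition}
\begin{equation}
	\label{eq:BD}
	\ip{[\nabla\xi,K]X}Y=\ip{(\nabla_XK)Y-(\nabla_YK)X}\xi.
\end{equation}
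A \emph{potential} of a subspace $U\subset\mathcal K(M)$ is a function $V$ on
an open subset of $M$ that satisfies \eqref{eq:BD} for all $K\in U$.

\subsection{Superintegrable systems}

We call a point $x$ \emph{regular} for $U$ if the $K(x)$, $K\in U$, have no
common invariant subspace other than $0$ and $T_xM$.  Equivalently, every
symmetric endomorphism commuting with them is a scalar: the eigenspaces of
such an endomorphism are invariant, and the orthogonal projection onto an
invariant subspace is such an endomorphism.  For a basis $K^{(\alpha)}$ of
$U$, regularity thus means that
\begin{equation}
	\label{eq:symbol}
	S\longmapsto\bigl([S,K^{(\alpha)}(x)]\bigr)_\alpha
\end{equation}
is injective on trace-free symmetric endomorphisms.  For fixed $x$ this is a
Zariski open condition on $U$.  For fixed $U$ the regular points form an open
set, which by analyticity is empty or dense.

\begin{definition}
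	\label{def:main}
	\begin{enumerate}
		\item
			A subspace $U\subset\mathcal K(M)$ is \emph{irreducible} if it
			has a regular point.
		\item
			An irreducible $U$ is \emph{non-degenerate} if it has $n+2$
			linearly independent potentials near every regular point.
		\item
			$\mathcal N_d\subset G_d(\mathcal K(M))$ is the set of
			irreducible non-degenerate subspaces of dimension $d$ that
			contain $g$.
		\item
			The \emph{classification space for irreducible non-degenerate
			systems} is the set $\mathcal C$ of those $U\in\mathcal N_{2n-1}$
			for which some potential makes the constants of motion
			$F^{(\alpha)}$ functionally independent.
	\end{enumerate}
\end{definition}

These are the notions used in \cite{KSV}.  There non-degeneracy is phrased
through Equation~\eqref{eq:prolongation:1} below, all of whose solutions are
understood to be potentials of~$U$.

\section{Superintegrable potentials}
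\label{sec:potentials}

\subsection{Prolongation}

We start, as do \cite{KKM05,KSV}, by solving \eqref{eq:BD} for the trace-free
part of the Hessian.

\begin{lemma}
	\label{lem:prolongation}
	Near a regular point of $U$ there are analytic tensor fields $T$, $\sigma$
	and $\theta$, with $\ip{T_XY}Z$ symmetric in $X$ and $Z$, such that every
	potential of $U$ satisfies
	\begin{subequations}
		\label{eq:prolongation}
		\begin{align}
			\label{eq:prolongation:1}
			\nabla_X\xi&=T_X\xi+\mu X,\\
			\label{eq:prolongation:2}
			X\mu&=\sigma(X,\xi)+\theta(X)\mu,
		\end{align}
	\end{subequations}
	where $\mu=\Delta V/n$.  In particular, on a connected open set of regular
	points a potential is determined by the value of $(V,\xi,\mu)$ at any one
	point.
\end{lemma}

\begin{proof}
	By Cramer's rule, \eqref{eq:symbol} has an analytic left inverse near the
	point.  Applied to \eqref{eq:BD}, it gives \eqref{eq:prolongation:1}.  The
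	Ricci identity for $\xi$ then becomes
	\begin{multline}
		\label{eq:Ricci}
		(X\mu)Y-(Y\mu)X
		=\bigl(R(X,Y)+[T_X,T_Y]-(\nabla_XT)_Y+(\nabla_YT)_X\bigr)\xi\\
		+\mu\,(T_XY-T_YX).
	\end{multline}
	The trace of the left hand side over $Y$ is $(n-1)X\mu$, which gives
	\eqref{eq:prolongation:2}.  So $(V,\xi,\mu)$ obeys a linear ordinary
	differential equation along every curve.
\end{proof}

If $U$ is non-degenerate, $\xi$ and $\mu$ can therefore be prescribed
arbitrarily at a regular point.

\subsection{Non-degeneracy as a rank condition}

For $x\in M$ and $k\geq2$, let $\mathcal J_k(U,x)$ be the kernel of the linear
map sending the $k$-jet at $x$ of a function $V$ to the $(k-2)$-jets at $x$ of
the forms $d(K^{(\alpha)}dV)$.  In a chart, the matrix of this map is linear
in the $K^{(\alpha)}$ and analytic in $x$.  The condition
\begin{equation}
	\label{eq:rank}
	\dim\mathcal J_k(U,x)\geq n+2
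\end{equation}
says that all its minors of a certain size vanish.

\begin{proposition}
	\label{prop:rank}
	For an irreducible subspace $U$ the following are equivalent.
	\begin{enumerate}
		\item\label{it:all}
			$U$ is non-degenerate.
		\item\label{it:one}
			$U$ has $n+2$ linearly independent potentials on some connected
			open set of regular points.
		\item\label{it:rank}
			Condition \eqref{eq:rank} holds for all $k\geq2$ and all $x\in M$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Clearly \ref{it:all} implies \ref{it:one}.  Given \ref{it:one}, the
	$2$-jets of the potentials are independent at each point of the open set,
	by Lemma~\ref{lem:prolongation}.  So \eqref{eq:rank} holds there, and by
	analyticity of the minors on all of $M$.

	Assume \ref{it:rank}.  Take analytic coordinates centred at a regular
	point $x$ and orthonormal at $x$.  We claim that the truncation
	$\mathcal J_{k+1}\to\mathcal J_k$ is injective.  An element of its kernel
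	is a homogeneous polynomial $h$ of degree $k+1\geq3$, for which the lowest
	order part of \eqref{eq:BD} reads $[\partial^2h,K(x)]=0$.  Regularity
	gives $\partial_i\partial_jh=\phi\,\delta_{ij}$.  Then
	$\partial_j\phi=\partial_i(\partial_i\partial_jh)=0$, using any $i\neq j$.
	So $h$ has a constant Hessian and is zero.

	Regularity also gives $\dim\mathcal J_2\leq n+2$.  By \eqref{eq:rank} all
	truncations are thus bijective, and \eqref{eq:BD} has $n+2$ independent
	formal power series solutions at $x$.  These converge.  Indeed, the
	derivation of \eqref{eq:prolongation} applies to formal series, so that
	$s=(V,\xi,\mu)$ satisfies a system $\partial_is=\Gamma_is$ with analytic
	matrices $\Gamma_i$.  Its consequence $x^i\partial_is=x^i\Gamma_is$
	determines the series $s$ recursively from $s(0)$.  It also has an
	analytic solution with this initial value, found by integrating along
	rays.  Hence \ref{it:all} holds.
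\end{proof}

\section{The variety of superintegrable systems}
\label{sec:variety}

\begin{theorem}
	\label{thm:variety}
	On a connected analytic Riemannian manifold $M$ of dimension $n\geq3$, the
	classification space $\mathcal C$ for irreducible non-degenerate
	superintegrable systems is a quasi-projective subvariety of
	$G_{2n-1}(\mathcal K(M))$.  Likewise, every $\mathcal N_d$ is a
	quasi-projective subvariety of $G_d(\mathcal K(M))$.  All of them are
	invariant under the linear action of the isometry group on
	$\mathcal K(M)$.
\end{theorem}

\begin{proof}
	The condition $g\in U$ and the conditions \eqref{eq:rank} are Zariski
	closed.  The irreducible subspaces form a union of Zariski open sets, one
	for each $x\in M$.  By Proposition~\ref{prop:rank}, $\mathcal N_d$ is
	quasi-projective.

	The horizontal and vertical parts of $dF$ at a point $(x,p)$ of phase
	space are
	\begin{equation}
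		\label{eq:dF}
		\delta_{x,p,\xi}(K)=\bigl((\nabla K)(p,p)+K\xi,\;2Kp\bigr),
	\end{equation}
	where $\xi\in T_xM$ is the gradient of the potential.  So for
	$U\in\mathcal C$ one of the linear maps $\delta_{x,p,\xi}$ is injective
	on $U$.  Conversely, suppose that one of them is injective on
	$U\in\mathcal N_{2n-1}$.  After a small perturbation $x$ is regular.  Then
	$\xi$ is the gradient at $x$ of an analytic potential, and
	$U\in\mathcal C$.  Thus $\mathcal C$ is Zariski open in
	$\mathcal N_{2n-1}$.

	Finally, isometries preserve each condition in Definition~\ref{def:main}.
\end{proof}

\section{The structure tensor}
\label{sec:structure}

\subsection{A commutative product}

We use the structure tensor in a totally symmetric normalisation $P$.  The
tensor $T_{ijk}$ of \cite{KSV} is the part of $3P_{ijk}$ that is trace-free in
$(i,j)$, and the two equations in the next proposition are equivalent to
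equations found there.

\begin{proposition}
	\label{prop:P}
	Let $U$ be irreducible and non-degenerate.  On its regular set there is an
	analytic field $P$ of cubic forms such that every potential satisfies
	\begin{equation}
		\label{eq:V}
		\nabla_X\xi=3P_X\xi+\nu X
	\end{equation}
	for some function $\nu$.  This property determines $P$ at each point.  A
	Killing tensor $K$ satisfies \eqref{eq:BD} for all potentials of $U$ if
	and only if, on the regular set,
	\begin{equation}
		\label{eq:K}
		\nabla_XK=2P_{KX}-P_XK-KP_X.
	\end{equation}
\end{proposition}

\begin{proof}
	Evaluate \eqref{eq:Ricci} for a potential with $\xi=0$ and $\mu=1$ at a
	given point.  This gives $T_XY-T_YX=\theta(X)Y-\theta(Y)X$.  So
	\[
		3P_XY:=T_XY+\theta(Y)X
	\]
	is symmetric in $X$ and $Y$.  As $\ip{P_XY}Z$ is also symmetric in $X$ and
	$Z$, it is a cubic form, and \eqref{eq:V} holds with
	$\nu=\mu-\theta(\xi)$.  Uniqueness follows from \eqref{eq:scalar}, because
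	$\xi$ is arbitrary.

	For the same reason, inserting \eqref{eq:V} turns \eqref{eq:BD} into
	\begin{equation}
		\label{eq:skew}
		(\nabla_XK)Y-(\nabla_YK)X=3(P_{KX}Y-P_XKY).
	\end{equation}
	Let $D(X,Y,Z)$ be the difference of the two sides of \eqref{eq:K},
	evaluated on $Y$ and $Z$.  It is symmetric in $Y$ and $Z$, and
	$D(X,X,X)=0$ by the Killing equation.  Equation~\eqref{eq:skew} says that
	$D$ is also symmetric in $X$ and $Y$, which happens exactly if $D=0$.
\end{proof}

From now on we write $X\cdot Y=P_XY$.  By \eqref{eq:K} and analyticity, a
Killing tensor in $U$ is determined by its value at a regular point.  In
particular,
\begin{equation}
	\label{eq:bound}
	\dim U\leq N.
\end{equation}

\subsection{Abundant systems}

Following \cite{KSV}, we call a system $U\in\mathcal C$ \emph{abundant} if the
space $W\subset\mathcal K(M)$ of solutions to \eqref{eq:K} has dimension $N$.
These spaces $W$ form the \emph{classification space for abundant systems},
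denoted by $\mathcal A\subset G_N(\mathcal K(M))$.

\begin{lemma}
	\label{lem:abundant}
	$\mathcal A=\mathcal N_N$.
\end{lemma}

\begin{proof}
	The space $W$ of an abundant system $U$ contains $U$ and has the same
	potentials, so $W\in\mathcal N_N$.

	Conversely, let $W\in\mathcal N_N$.  At a regular point $x$, evaluation
	identifies $W$ with the space of all symmetric endomorphisms.  Choose an
	orthonormal basis $e_i$ of $T_xM$, and let $U\subset W$ correspond to the
	span of the $2n-1$ endomorphisms
	\[
		g,\qquad e_1\odot e_j,\qquad e_2\odot e_j\qquad(j=2,\dots,n).
	\]
	An endomorphism commuting with them has $e_2$ as an eigenvector.  It is
	then a scalar, since $(e_2\odot e_j)e_2=e_j$ for all $j\neq2$.  So $U$ is
	irreducible and non-degenerate, with the same $P$ as $W$.  By
	\eqref{eq:K}, the expression \eqref{eq:dF} vanishes only if $Kp=0$ and
	$K(\xi+2p\cdot p)=0$.  For $p=e_1$ and $\xi=e_2-2e_1\cdot e_1$ this means
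	$Ke_1=Ke_2=0$, which in $U$ forces $K=0$.  Hence $U\in\mathcal C$, and $U$
	is abundant with solution space $W$.
\end{proof}

In \cite[Section~7.4]{KSV} reducible systems with $N$ independent solutions of
\eqref{eq:K} are admitted as well.  This does not enlarge $\mathcal A$,
because the solutions take all symmetric values at a point and so form an
irreducible space.  By the same argument, the regular points of
$W\in\mathcal A$ are exactly the points to which $P$ extends smoothly.

\section{Constant curvature}
\label{sec:constant}

In this section $M$ is simply connected and has constant curvature $\kappa$.
We fix a point $x_0\in M$ and put $E=T_{x_0}M\cong\R^n$.  The variety of cubic
forms on $E$ satisfying \eqref{eq:master} is denoted by $\mathcal Y$.

\subsection{Necessity: Jacobi fields}

\begin{proposition}
	\label{prop:necessary}
	The structure tensor of any $W\in\mathcal A$ satisfies
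	\begin{subequations}
		\label{eq:structure}
		\begin{align}
			\label{eq:structure:1}
			[P_X,P_Y]&=-\kappa\,X\wedge Y,\\
			\label{eq:structure:2}
			(\nabla_XP)_Y&=P_{X\cdot Y}+\kappa\bigl(2\ip XY+X\odot Y\bigr).
		\end{align}
	\end{subequations}
\end{proposition}

\begin{proof}
	We work on the regular set and abbreviate $Q_{X,Y}=(\nabla_XP)_Y$.  Note
	that $\ip{Q_{X,Y}Z}{Z'}$ is symmetric in $Y$, $Z$ and $Z'$.

	\smallskip
	\emph{Step 1: The Jacobi equation.}
	Let $K\in W$ and let $p$ be the velocity of a geodesic.  The Hamiltonian
	flow of $\frac12K(p,p)$ commutes with the geodesic flow and moves base
	points with velocity $J=Kp$.  So $J$ is a Jacobi field:
	\[
		J''=-\kappa\bigl(|p|^2-p\otimes p\bigr)J,
	\]
	where the prime denotes $\nabla_p$.  Put $A=P_p$ and $q=Ap=p\cdot p$.
	Equation~\eqref{eq:K} reads $K'=2P_J-AK-KA$.  Hence $J'=AJ-Kq$ and
	\begin{align*}
		J''&=A'J+A(AJ-Kq)-(2P_qJ-AKq-KAq)-KA'p\\
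		&=(A'+A^2-2P_q)J-K(A'p-Aq).
	\end{align*}
	Comparing the two expressions, we get $BKp=Kw$ with
	\[
		B=A'+A^2-2P_q+\kappa\bigl(|p|^2-p\otimes p\bigr),
		\qquad w=A'p-Aq.
	\]
	At a given point, $K$ is an arbitrary symmetric endomorphism.  Taking the
	projection onto $p^\perp$ shows that $w$ is a multiple of $p$.  As $Kp$ is
	arbitrary, $B$ is then a scalar.  Since $B$ is quadratic in $p$, we can
	polarise and obtain
	\begin{equation}
		\label{eq:Jacobi}
		Q_{X,Y}+Q_{Y,X}
		=4P_{X\cdot Y}-P_XP_Y-P_YP_X+\kappa\,X\odot Y+2\lambda(X,Y)
	\end{equation}
	for some symmetric bilinear form $\lambda$.

	\smallskip
	\emph{Step 2: The commutator, up to a factor.}
	For orthonormal $X$ and $Y$, put
	\begin{align*}
		a&=\ip{Q_{X,Y}Y}X,& u&=\ip{X\cdot X}{Y\cdot Y},\\
		b&=\ip{Q_{Y,X}Y}X,& v&=|X\cdot Y|^2,
	\end{align*}
	so that $u-v=\ip{[P_X,P_Y]Y}X$.  Equation~\eqref{eq:Jacobi}, for the pairs
	$(X,X)$, $(Y,Y)$ and $(X,Y)$, gives
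	\[
		a=2u-v+\lambda(X,X),\quad
		b=2u-v+\lambda(Y,Y),\quad
		a+b=3v-u+\kappa.
	\]
	Therefore
	\begin{equation}
		\label{eq:uv}
		\begin{aligned}
			a-b&=\lambda(X,X)-\lambda(Y,Y),\\
			5(u-v)&=\kappa-\lambda(X,X)-\lambda(Y,Y).
		\end{aligned}
	\end{equation}
	By \eqref{eq:V}, the identity \eqref{eq:Ricci} also holds with $(3P,\nu)$
	in place of $(T,\mu)$.  Fix a potential with $\xi=Y$ at the point
	considered, and take the inner product with $X$.  The result is
	$-Y\nu=\kappa+9(u-v)-3(a-b)$ or, by \eqref{eq:uv},
	\[
		5\,Y\nu=24\lambda(X,X)-6\lambda(Y,Y)-14\kappa.
	\]
	So $\lambda(X,X)$ is the same for all unit vectors $X\perp Y$.  As
	$n\geq3$, any two unit vectors have a common perpendicular, and $\lambda$
	is a multiple of $g$.  Write $2\lambda=(\kappa-5f)g$ with a function $f$.
	Then $u-v=f$ by \eqref{eq:uv}.

	The commutator $[P_X,P_Y]$ is skew-adjoint and, the product being
	commutative, satisfies the first Bianchi identity.  It is thus an
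	algebraic curvature tensor, and all its sectional curvatures equal $f$.
	Hence
	\begin{equation}
		\label{eq:f}
		[P_X,P_Y]=f\,X\wedge Y.
	\end{equation}

	\smallskip
	\emph{Step 3: The derivative.}
	Since $(P_XP_Y-P_{X\cdot Y})Z=[P_X,P_Z]Y$, Equation~\eqref{eq:f} gives
	$P_XP_Y=P_{X\cdot Y}+f(X\otimes Y-\ip XY)$.  The right hand side of
	\eqref{eq:Jacobi} is therefore twice
	\[
		\Theta_{X,Y}=\bigl(P_{X\cdot Y}-f\ip XY\bigr)
		+h\bigl(\ip XY+X\odot Y\bigr),
		\qquad h=\tfrac12(\kappa-f).
	\]
	Applied to $Z$, both brackets are symmetric in $X$, $Y$ and $Z$, the first
	one by \eqref{eq:f}.  So $(Q_{X,Y}-\Theta_{X,Y})Z$ is antisymmetric in
	$X,Y$ and symmetric in $Y,Z$.  Such a tensor vanishes, and $Q=\Theta$.

	\smallskip
	\emph{Step 4: The factor.}
	It remains to show that $f=-\kappa$.  By Step~3 and \eqref{eq:f},
	\[
		[Q_{Z,X},P_Y]
		=f\,(Z\cdot X)\wedge Y
		+h\bigl(X\wedge(Z\cdot Y)+Z\wedge(X\cdot Y)\bigr).
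	\]
	Subtracting the same expression with $X$ and $Y$ exchanged gives the
	derivative of the left hand side of \eqref{eq:f} along $Z$.  Thus
	\[
		(Zf)\,X\wedge Y
		=\tfrac12(f+\kappa)\bigl(P_ZX\wedge Y+X\wedge P_ZY\bigr).
	\]
	Suppose that $f\neq-\kappa$ on a non-empty open set.  Inserting
	eigenvectors of $P_Z$ for $X$ and $Y$, we see that all pairs of its
	eigenvalues have the same sum.  As $n\geq3$, every $P_Z$ is a scalar, and
	$P=0$ on the open set by \eqref{eq:scalar}.  There \eqref{eq:f} gives
	$f=0$, and $\Theta=Q=0$ gives $h=0$.  So $f=\kappa=0$, a contradiction.
\end{proof}

\subsection{Sufficiency: The Ermakov invariant}

Let $\mathfrak a=\R\oplus E$, with projection $\varepsilon$ onto the first
summand.  Let $\Sigma$ be the component through $1$ of the quadric
\[
	\{t+X\in\mathfrak a:\ t^2+\kappa|X|^2=1\},
\]
with the metric induced by $dt^2/\kappa+|dX|^2$, or by $|dX|^2$ if $\kappa=0$.
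This is the standard space form of curvature $\kappa$.  Its covariant
derivative at a point $y$ agrees with the ordinary derivative modulo $\R y$.
As $M$ is simply connected, there is a local isometry $y\colon M\to\Sigma$
with $y(x_0)=1$ whose differential at $x_0$ is the identity of $E$.  We use it
to regard tangent vectors of $M$ as elements of $\mathfrak a$.

For $\Psi\in\mathcal Y$, give $\mathfrak a$ the commutative product with unit
$1$ and
\[
	XY=\kappa\ip XY-\Psi_XY\qquad(X,Y\in E).
\]
This product is associative, because
\[
	(XY)Z=\Psi_Z\Psi_XY+\kappa\ip XYZ-\kappa\Psi(X,Y,Z)
\]
is symmetric in $X$, $Y$ and $Z$ by \eqref{eq:master}.  We extend symmetric
bilinear forms $S$ from $E$ to $\mathfrak a$ by $S(1,\cdot)=0$.

\begin{proposition}
	\label{prop:sufficient}
	For $\Psi\in\mathcal Y$ the tensor fields
	\begin{equation}
		\label{eq:KS}
		K_S(v,v)=S(yv,yv)-S(y^2,v^2)
	\end{equation}
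	form a space $W_\Psi\in\mathcal A$.  It is regular at $x_0$, and
	$P(x_0)=\Psi$.
\end{proposition}

\begin{proof}
	\emph{The potentials.}
	Near $x_0$ the element $y$ is invertible.  For $c\in\mathfrak a$ let
	\[
		\xi_c=-2cy^{-3}+\rho y,
	\]
	where the real function $\rho$ is chosen to make $\xi_c$ tangent to
	$\Sigma$.  This vector field is the gradient of a function $V_c$.  For
	$\kappa\neq0$ the ambient metric is $(a,b)\mapsto\varepsilon(ab)/\kappa$
	and $y$ is normal to $\Sigma$, so we can take
	$V_c=\varepsilon(cy^{-2})/\kappa$.  For $\kappa=0$ the map $\varepsilon$
	is multiplicative, so $\rho=2\varepsilon(c)$ is constant.  The derivative
	of $\xi_c$ is then multiplication by $6cy^{-4}+\rho$ on the ideal $E$,
	which is a symmetric endomorphism.

	Write $c=s+C$ with $s\in\R$ and $C\in E$.  At $x_0$ we have $\rho=2s$ and
	\begin{equation}
		\label{eq:initial}
		\xi_c=-2C,\qquad\nabla_X\xi_c=3\Psi_X\xi_c+8sX.
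	\end{equation}
	So the linear map $c\mapsto\xi_c$ is injective, and the $V_c$ together
	with the constants span a space of dimension $n+2$.

	\smallskip
	\emph{The constants of motion.}
	If time is scaled so that $\dot y=p$, the trajectories of $|p|^2+V_c$
	satisfy $\nabla_{\dot y}\dot y=-\frac12\xi_c$.  This is an Ermakov
	equation in $\mathfrak a$,
	\[
		\ddot y=cy^{-3}+\omega y,
	\]
	where $\omega$ is a real function of time.  In the algebra
	$\mathfrak a\otimes\mathfrak a$ write $a_1=a\otimes1$ and
	$a_2=1\otimes a$, and put $L=y_1\dot y_2-y_2\dot y_1$ and
	$r=y_2y_1^{-1}$.  Then
	\[
		\dot L=(c_2r^{-3}-c_1r)\,y_1^{-2},\qquad\dot r=L\,y_1^{-2},
	\]
	and therefore
	\begin{equation}
		\label{eq:Ermakov}
		\bigl(L^2+c_1r^2+c_2r^{-2}\bigr)^{\textstyle\cdot}=0.
	\end{equation}
	Regarding $S$ as a linear form on $\mathfrak a\otimes\mathfrak a$, we have
	$K_S(\dot y,\dot y)=-\frac12S(L^2)$.  Along any geodesic of $M$ we have
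	$\ddot y\in\R y$ and hence $\dot L=0$, so $K_S\in\mathcal K(M)$.  Applying
	$-\frac12S$ to \eqref{eq:Ermakov} shows that every $V_c$ is a potential
	of~$W_\Psi$.

	\smallskip
	\emph{Conclusion.}
	We have $K_S(x_0)=S$, so $W_\Psi$ has dimension $N$ and is regular at
	$x_0$.  The space $W_\Psi+\R g$ has the same potentials, so it is
	non-degenerate by Proposition~\ref{prop:rank}.  By \eqref{eq:bound} it
	equals $W_\Psi$.  Hence $W_\Psi\in\mathcal N_N=\mathcal A$.  Finally,
	$P(x_0)=\Psi$ follows from \eqref{eq:initial} and the uniqueness in
	Proposition~\ref{prop:P}.
\end{proof}

\subsection{The variety of abundant systems}

\begin{theorem}
	\label{thm:abundant}
	Let $M$ be a simply connected Riemannian manifold of constant curvature
	$\kappa$ and dimension $n\geq3$.  The classification space $\mathcal A$
	for abundant systems is a quasi-projective subvariety of
	$G_N(\mathcal K(M))$.  It is covered by the Zariski open subsets
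	$\mathcal A_{x_0}$ of systems regular at $x_0\in M$.  For each $x_0$ the
	map
	\[
		\mathcal A_{x_0}\longrightarrow\mathcal Y,\qquad W\longmapsto P(x_0),
	\]
	is an isomorphism onto the variety of cubic forms satisfying
	\eqref{eq:master}.  Its inverse is $\Psi\mapsto W_\Psi$.
\end{theorem}

\begin{proof}
	By Theorem~\ref{thm:variety} and Lemma~\ref{lem:abundant}, $\mathcal A$ is
	quasi-projective and each of its elements has a regular point.  The map
	takes values in $\mathcal Y$ by \eqref{eq:structure:1}, and it sends
	$W_\Psi$ to $\Psi$ by Proposition~\ref{prop:sufficient}.  It is injective:
	along the geodesics through $x_0$, Equation~\eqref{eq:structure:2}
	determines $P$ from $P(x_0)$, and \eqref{eq:K} then determines each
	$K\in W$ from $K(x_0)$.  This fixes $W$ near $x_0$, and hence on $M$ by
	analyticity.

	It remains to see that both maps are regular.  The subspaces on which
	evaluation at $x_0$ is bijective form a standard affine chart of the
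	Grassmannian, whose points are the linear right inverses $S\mapsto K_S$ of
	the evaluation map.  This chart meets $\mathcal A$ in $\mathcal A_{x_0}$.

	The tensor $-\frac12S(L^2)$ is a quadratic form in the components of
	$L=y\otimes\dot y-\dot y\otimes y$.  These components are Killing vectors
	that do not depend on $\Psi$, and the coefficients are polynomial in
	$\Psi$.  So $\Psi\mapsto W_\Psi$ is polynomial in the chart.

	In the other direction, \eqref{eq:K} expresses the derivatives
	$\nabla K_S(x_0)$ linearly in $P(x_0)$.  This linear map is injective.
	Indeed, for a cubic form $\Psi$ in its kernel, antisymmetrising as in
	\eqref{eq:skew} shows that every $\Psi_Z$ commutes with every symmetric
	$S$, so $\Psi=0$ by \eqref{eq:scalar}.  A linear left inverse thus
	recovers $P(x_0)$ from the $\nabla K_S(x_0)$, which are affine functions
	on the chart.
\end{proof}

\section{Examples}
\label{sec:examples}

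\subsection{The isotropic harmonic oscillator}

On Euclidean space, the choice $\Psi=0$ gives the constant Killing tensors and
the potentials $a_2|x|^2+\ip{a_1}x+a_0$.  For $n\geq5$, choose a
$(2n-1)$-dimensional space $U$ of constant tensors that contains $g$, a
diagonal matrix with distinct eigenvalues, the matrix with all entries equal
to one, and the six matrices $e_i\odot e_j$ with $i,j\leq3$.  The second and
third of these make $U$ irreducible, so $U\in\mathcal N_{2n-1}$.

For any $p$ and $\xi$, the span of $e_1,e_2,e_3$ contains a vector $w\neq0$
orthogonal to both.  Then $w\otimes w\in U$ lies in the kernel of
\eqref{eq:dF}, and so $U\notin\mathcal C$.  Thus linear independence of the
Killing tensors does not always give functional independence for a generic
potential, contrary to the statement of \cite[Lemma~6.2]{KSV}.
Theorem~\ref{thm:variety} is not affected, since it covers both $\mathcal C$
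and $\mathcal N_{2n-1}$.

\subsection{The generic system on the sphere}
\label{sec:sphere}

On the unit sphere, the inner product $\varepsilon(ab)$ on $\mathfrak a$ is
positive definite.  The multiplication operators are symmetric and commute, so
they have a common orthonormal eigenbasis $u_0,\dots,u_n$, and $u_iu_j=0$ for
$i\neq j$.  In the corresponding coordinates $z_i$ we get
\[
	L^2=\sum_{i\neq j}(z_i\dot z_j-z_j\dot z_i)^2\,u_i^2\otimes u_j^2.
\]
By dimension, $W_\Psi$ is the span of the $N$ tensors $(z_idz_j-z_jdz_i)^2$.
This is the generic system, with potentials $\sum a_iz_i^{-2}$ up to a
constant.

Consequently $\mathcal A$ is a single orbit of $\mathrm O(n+1)$ and is compact
in the usual topology.  The regular points of the generic system are dense in
the sphere.  They exclude the hyperplanes $z_i=0$, on which $u_i$ is a common
eigenvector.  So $\mathcal A_{x_0}$ is a dense proper subset of $\mathcal A$,
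and $\mathcal Y\cong\mathcal A_{x_0}$ is not compact.  This shows that
$\mathcal A_{x_0}$ cannot be replaced by $\mathcal A$ in
Theorem~\ref{thm:abundant}.

\begin{thebibliography}{KKM07}

\bibitem[AV24]{AV24}
J.~Armstrong and A.~Vollmer, \emph{Abundant superintegrable systems and
Hessian structures}, arXiv:2410.05009.

\bibitem[CK14]{CK14}
J.~J. Capel and J.~M. Kress, \emph{Invariant classification of second-order
conformally flat superintegrable systems}, arXiv:1406.3136.

\bibitem[CV25]{CV25}
V.~Cortés and A.~Vollmer, \emph{Affine hypersurfaces and superintegrable
systems}, arXiv:2504.05200.

\bibitem[CZS82]{CZS82}
G.~Caviglia, C.~Zordan and F.~Salmistraro, \emph{Equation of geodesic
deviation and Killing tensors}, Internat. J. Theoret. Phys. \textbf{21}
(1982), 391--396.

\bibitem[Erm80]{Erm80}
V.~P. Ermakov, \emph{Second-order differential equations: conditions of
complete integrability} (1880), English translation in Appl. Anal. Discrete
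Math. \textbf{2} (2008), 123--145.

\bibitem[GL19]{GL19}
A.~R. Gover and T.~Leistner, \emph{Invariant prolongation of the Killing
tensor equation}, Ann. Mat. Pura Appl. \textbf{198} (2019), 307--334.

\bibitem[KKM05]{KKM05}
E.~G. Kalnins, J.~M. Kress and W.~Miller, Jr., \emph{Second order
superintegrable systems in conformally flat spaces. III. Three-dimensional
classical structure theory}, J. Math. Phys. \textbf{46} (2005), 103507.

\bibitem[KKM07]{KKM07}
E.~G. Kalnins, J.~M. Kress and W.~Miller, Jr., \emph{Nondegenerate 3D complex
Euclidean superintegrable systems and algebraic varieties}, arXiv:0708.3044.

\bibitem[KS19]{KS19}
J.~Kress and K.~Schöbel, \emph{An algebraic geometric classification of
superintegrable systems in the Euclidean plane}, arXiv:1602.07890.

\bibitem[KSV23]{KSV}
J.~Kress, K.~Schöbel and A.~Vollmer, \emph{An algebraic geometric foundation
for a classification of second-order superintegrable systems in arbitrary
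dimension}, J. Geom. Anal. \textbf{33} (2023), 360.  Numbering follows
arXiv:1911.11925.

\bibitem[Lew67]{Lew67}
H.~R. Lewis, Jr., \emph{Classical and quantum systems with time-dependent
harmonic-oscillator-type Hamiltonians}, Phys. Rev. Lett. \textbf{18} (1967),
510--512.

\bibitem[RR79]{RR79}
J.~R. Ray and J.~L. Reid, \emph{More exact invariants for the time-dependent
harmonic oscillator}, Phys. Lett. A \textbf{71} (1979), 317--318.

\bibitem[Spe69]{Spe69}
D.~C. Spencer, \emph{Overdetermined systems of linear partial differential
equations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 179--239.

\bibitem[Vol24]{Vol24}
A.~Vollmer, \emph{Manifolds with a commutative and associative product
structure that encodes superintegrable Hamiltonian systems}, arXiv:2411.06418.

\bibitem[Vol25]{Vol25}
A.~Vollmer, \emph{Hessian geometry and Frobenius manifolds with curvature},
arXiv:2512.01691.

\bibitem[Vol26]{Vol26}
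A.~Vollmer, \emph{Second-order superintegrable systems from semi-simple and
nilpotent Frobenius structures}, arXiv:2601.01978.

\bibitem[Wol98]{Wol98}
T.~Wolf, \emph{Structural equations for Killing tensors of arbitrary rank},
Comput. Phys. Commun. \textbf{115} (1998), 316--329.

\end{thebibliography}

\end{document}
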